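\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vac}{\ket{\mathbf 0}}
\newcommand{\zz}{\ket{\mathbf z}}

\begin{document}

\title{Quantum Algorithm for Entangled Solutions of All Quantum 2-SAT Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact quantum algorithm that prepares entangled solutions of any quantum
2-satisfiability (Q2SAT) problem with $n$ qubits and $m$ clauses, at a cost independent of
the energy gap. It rests on a circuit of $O(n^3)$ gates that maps the solutions of an
ordinary 2SAT formula onto an orthonormal basis of the quantum solutions. A solution that
entangles three or more qubits is prepared, or shown not to exist, in time $O(n+m)$. This
improves on the numerical estimate $O(n^{3.9})$ of Hu, Zhang and Wu for random problems with
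identical clauses. In polynomial time we also prepare one solution whose geometric
entanglement across every cut is within a factor $O(n)$ of the largest possible. This factor
is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The best known quantum algorithms, such as those of Shor and Grover~\cite{NC}, return a
classical answer. Quantum satisfiability~\cite{Bravyi} is different, because its solutions
are quantum states. Finding one simple solution may then be easy, while the entangled
solutions remain hard to reach.

Hamiltonian methods are a natural way to reach them, since the solutions are ground states.
One can follow a ground state adiabatically~\cite{FGGS}, or move inside a degenerate ground
space by a non-Abelian geometric phase~\cite{WZ,WYW}. Hu, Zhang and Wu~\cite{HZW} applied the
second idea to quantum 2-satisfiability (Q2SAT) problems with identical clauses. From the
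energy gaps of random problems with up to 15 qubits, they estimated that a non-trivial
solution is obtained in time $O(n^{3.9})$. The rigorous bound of Farhi, Kimmel and
Temme~\cite{FKT} is also limited to special clauses and also depends on the gap.

In this work we remove both limitations. For any Q2SAT problem we construct a classical 2SAT
formula and a circuit that turns its solutions into an orthonormal basis of the quantum
solutions (Theorem~\ref{thm:enc}). This has three consequences. A non-trivial solution is
prepared in time $O(n+m)$ whenever one exists (Theorem~\ref{thm:lin}). The state that the
algorithm of Ref.~\cite{HZW} reaches in its adiabatic limit is prepared to any fixed accuracy
in time $O(n^2)$ on every graph (Theorem~\ref{thm:hol}). Finally, one efficiently prepared
solution is within a factor $O(n)$ of the most entangled solution across all cuts at once,
which is the best possible factor (Theorem~\ref{thm:ent}). All bounds are proved for the worst
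case.

\section{Quantum 2-Satisfiability Problem}

A Q2SAT problem consists of $n$ qubits and $m$ clauses $\Pi_j=\ket{\Phi_j}\bra{\Phi_j}$, each
acting on two qubits. Several clauses may share a pair, so projectors of higher rank are
included. The solutions form the space
\begin{equation}
S=\ker H,\qquad H=\sum_{j=1}^m\Pi_j .
\end{equation}
We write $P$ for the projector onto $S$ and $\delta$ for the smallest positive eigenvalue of
$H$. We identify a clause with its bra $\bra{\Phi_j}$. A \emph{product state} is a product of
one-qubit states. The \emph{vacuum} $\vac$ of a set of qubits is $\ket{0\cdots0}$, and
$\ket{1_a}$ has a single 1, at qubit $a$.

As in Ref.~\cite{FKT}, a problem is \emph{restricted} if every clause has the form
\begin{equation}\label{eq:restricted}
\bra\Phi=\alpha\bra{1_a0_b}+\beta\bra{0_a1_b},
\end{equation}
where the coefficients may depend on the clause. It then has the \emph{trivial} solutions
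$\ket{0\cdots0}$ and $\ket{1\cdots1}$. If also $\alpha\beta\ne0$ in every clause, we call it a
\emph{Heisenberg problem}. Apart from the classical case $\alpha\beta=0$, the problems of
Ref.~\cite{HZW} are the Heisenberg problems with the same $\alpha,\beta$ in all clauses.

The clauses are given by their coefficients. As in Ref.~\cite{ASSZ}, we use the algebraic
model of computation: exact arithmetic operations, square roots and comparisons take unit
time. We do not study bit complexity. Circuits consist of arbitrary one- and two-qubit gates
and may use ancillas.

\section{Previous algorithms}\label{sec:prev}

Bravyi showed that Q2SAT can be decided in polynomial time~\cite{Bravyi}, and two classical
algorithms do so in time $O(n+m)$~\cite{ASSZ,dBG}. We use that of Ref.~\cite{ASSZ}. It either
reports $S=0$ or returns a solution made of one-qubit states and entangled pairs. Such a pair
occurs only where the clauses on it have total rank three. The output never entangles three
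qubits.

Much is known about the structure of $S$. Entangled clauses on a tree leave a locally deformed
symmetric subspace~\cite{LMSS}. De Beaudrap, Osborne and Eisert~\cite{dBOE} reduced to this
case all connected problems whose terms have entangled excited states. The work closest to
ours is that of Ji, Wei and Zeng~\cite{JWZ}. They showed that $S$ is always spanned by tree
tensor network states and that computing its dimension is in \#P. Their spanning states need
not be orthogonal, so they do not directly give a circuit for $P$ or for superpositions.
General circuits for the ground space projector of a frustration-free Hamiltonian have a cost
that grows as $\delta^{-1/2}$~\cite{FLTZ}.

The algorithm of Ref.~\cite{FKT} starts from the maximally mixed state and measures a random
clause at each step. If the clause is violated, one of its two qubits is chosen at random and
depolarized. On restricted problems, $O(mn^2/\delta)$ steps give a large overlap with $S$.
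Whether this extends to general clauses was left open there. It does not. Take the clauses
$\bra1_a\bra\pm_b$ for all ordered pairs $(a,b)$ and both signs. The only solution is $\vac$,
and $\delta=n-1$. After averaging over the sign, a step maps diagonal states to diagonal
states. It does nothing if bit $a$ is 0. Otherwise it makes bit $b$ uniformly random and,
independently, sets bit $a$ to 0 with probability $1/8$. If the Hamming weight is $w$, a step
of the second kind multiplies $2^{-w}$ on average by
\begin{equation}
\frac98\cdot\frac34\Big(1+\frac{w-1}{n-1}\Big).
\end{equation}
This is less than 1 for $w\le n/6$, and always less than 2. So the mean of $2^{-w}$ grows by at
most $2^{-n/6}$ per step, and after $T$ steps the solution has probability at most
$(3/4)^n+T2^{-n/6}$.

The algorithm of Ref.~\cite{HZW} starts from $\vac$ and evolves for a time $T$ under
$e^{2\pi iJt/T}He^{-2\pi iJt/T}$, where $J$ is the total spin along some axis. Passing to the
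rotating frame shows that the evolution operator is $(-1)^ne^{-i(TH+2\pi J)}$. Up to a sign,
the final state therefore tends to
\begin{equation}\label{eq:hol}
e^{-2\pi iPJP}\vac
\end{equation}
as $T\to\infty$. The time needed is estimated by $\delta^{-2}$.

The gap can be exponentially small even for identical clauses~\eqref{eq:restricted}. Take a
path with qubits $-l,\dots,l$, let $a$ be the inner end of each edge, and put
$\lambda=-\alpha/\beta$ with $|\lambda|>1$. The only solution of Hamming weight one is
$\sum_j\lambda^{|j|}\ket{1_j}$. The vector $\sum_j\mathrm{sgn}(j)\lambda^{|j|}\ket{1_j}$ is
thus orthogonal to $S$, and it violates only the two central clauses. Hence
\begin{equation}\label{eq:gap}
\delta\le\frac{2|\alpha|^2}{2|\lambda|^{2l}}\le|\beta/\alpha|^{n-1}.
\end{equation}
All the gap-dependent bounds above are exponential for this problem.

\section{Our algorithm}

\emph{Standard form.} On each pair of qubits we keep a maximal linearly independent set of
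clauses, so $O(n^2)$ clauses remain. We run the algorithm of Ref.~\cite{ASSZ} and stop if
$S=0$. An entangled pair in its output has the same state in every solution, and we set it
aside. Both qubits of the pair have reduced states of full rank, so a clause that joins one of
them to an outside qubit becomes a condition on that qubit alone. We rotate the remaining
qubits so that the solution found is $\vac$. Every clause is now either $\bra1_a$ or
\begin{equation}\label{eq:clause}
\bra\Phi=\alpha\bra{1_a0_b}+\beta\bra{0_a1_b}+\gamma\bra{1_a1_b}.
\end{equation}
This takes time $O(n+m)$. At the end, $O(n)$ gates restore the pairs and the original bases.
Restricted problems already have this form and are not rotated.

For the clause~\eqref{eq:clause} we draw an arc $a\to b$ if $\alpha\neq0$ and an arc $b\to a$
if $\beta\ne0$. The clause is a \emph{link} if it has both arcs, an \emph{arrow} if it has one,
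and an \emph{exclusion} if it has none. The state $\zz=\bigotimes_a(z_a\ket0+\ket1)$ satisfies
it exactly when
\begin{equation}\label{eq:z}
\alpha z_b+\beta z_a+\gamma=0 .
\end{equation}
As for classical 2SAT~\cite{APT}, we find the strongly connected components of this directed
graph in linear time. We call them \emph{blocks} and order them so that arcs between blocks
point forward. For a set $X$ of qubits, $V_X$ denotes the solution space of the clauses inside
$X$.

\begin{lemma}\label{lem:pin}
Let $X$ be strongly connected and let $\ell$ be a nonzero bra on one qubit of $X$. If
$\ell\propto\bra1$, its kernel in $V_X$ is spanned by $\vac$. Otherwise this kernel is zero or
is spanned by one state $\zz$.
\end{lemma}

\begin{proof}
In a vector of the kernel, the chosen qubit has a definite state. Consider an arc $a\to b$. If
$b$ is in $\ket0$, the clause reduces to $\alpha\bra1_a$, so $a$ is in $\ket0$. If $a$ is in
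$z_a\ket0+\ket1$, the clause reduces to $\alpha\bra0_b+(\beta z_a+\gamma)\bra1_b$, so $b$ is in
the state given by Eq.~\eqref{eq:z}. By strong connectivity, either rule fixes every qubit of
$X$.
\end{proof}

The next lemma adapts the symmetric subspaces of Refs.~\cite{LMSS,dBOE} and the alternating
loops of Ref.~\cite{JWZ}.

\begin{lemma}\label{lem:block}
For a block $C$ of $k$ qubits, $V_C$ has one of four types.
\begin{itemize}
\item Symmetric: the image of the symmetric subspace under $\bigotimes_aL_a$, where
$L_a\ket0=s_a\ket0$, $L_a\ket1=t_a\ket0+\ket1$ and $s_a\ne0$.
\item GHZ ($k\geq2$): the span of $\vac$ and one state $\zz$.
\item W ($k\geq2$): the span of $\vac$ and one state $\sum_aw_a\ket{1_a}$.
\item Frozen: the span of $\vac$.
\end{itemize}
The types and parameters of all blocks can be found in time $O(n+m)$.
\end{lemma}

\begin{proof}
A one-qubit clause freezes its block by Lemma~\ref{lem:pin}, so assume there is none.

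Suppose that the links connect $C$. Solving Eq.~\eqref{eq:z} along a spanning tree of links
gives $z_a=s_az+t_a$ with $z$ free and $s_a\ne0$. Composed with $L_a\otimes L_b$, a tree clause
annihilates $(z\ket0+\ket1)^{\otimes2}$ for all $z$, so it is a multiple of the singlet bra.
The tree clauses therefore leave the symmetric type. Let $f_j$ be the amplitude of the strings
of weight $j$ in a symmetric vector. Any other clause becomes $\lambda f_j+\mu f_{j+1}=0$ for
$1\le j<k$, with constants $\lambda,\mu$. It has no effect if $\lambda=\mu=0$. It leaves the
GHZ type if $\lambda\ne0$, and the W type if $\lambda=0\ne\mu$. Further clauses can only reduce
these two types to the frozen one.

Now suppose that the links do not connect $C$. Consider the partitions of $C$ into two or more
strongly connected parts with no link between parts. The components of the links form such a
partition. Choose one with the fewest parts. The arrows between parts contain a simple directed
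cycle $X_1\to X_2\to\cdots\to X_1$. It visits every part, since otherwise its parts could be
merged. Its $i$th arrow has the form $\bra1_a\otimes\ell_b$ with $\ell\not\propto\bra1$. By
Lemma~\ref{lem:pin}, the kernel of this arrow in $V_{X_i}\otimes V_{X_{i+1}}$ is
\[
\vac\otimes V_{X_{i+1}}+V_{X_i}\otimes p_{i+1},
\]
where $p_{i+1}$ is zero or a state $\zz$. Choose a basis of each $V_{X_i}$ that contains $\vac$
and, if it is nonzero, $p_i$. All these kernels are spanned by products of basis vectors. Only
$\vac$ and $\bigotimes_ip_i$ lie in all of them. So $V_C$ has the GHZ or frozen type.

To find the type, solve Eq.~\eqref{eq:z} along a tree of arcs directed away from a root and
substitute into the other clauses. A line of solutions means the symmetric type, and a single
solution means the GHZ type. If there is none, solve $\alpha w_a+\beta w_b=0$ along a tree
directed toward the root, and check the other clauses.
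\end{proof}

Let $d_C=\dim V_C-1$, which is $k$, 1 or 0. For the GHZ and W types, let $v_0=\vac$ and let
$v_1$ be the other spanning vector. For the symmetric type, define $v_0,\dots,v_k$ by
$\bigotimes_aL_a(\ket0+y\ket1)=\sum_ry^rv_r$. The corresponding vectors on the first $j$ qubits
obey
\begin{equation}\label{eq:rec}
v^{(j)}_r=v^{(j-1)}_r\otimes s_j\ket0+v^{(j-1)}_{r-1}\otimes(t_j\ket0+\ket1).
\end{equation}
Gram--Schmidt orthonormalization of the $v_r$ gives a basis $e_0=\vac,e_1,\dots,e_{d_C}$ of
$V_C$. In the symmetric and W types, $e_1$ has Hamming weight one.

\emph{A basis of all solutions.} A clause between two blocks is an arrow or an exclusion. In
both cases it has the form $\bra1_a\otimes\ell_b$, with $a$ in the earlier block and $b$ in the
later block $D$. If $\ell_b$ has a nonzero kernel in $V_D$, we call the normalized product
state that spans it the \emph{target} of the clause. The target of an exclusion is $\vac$. That
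of an arrow is the state $\zz\in V_D$ with $z_b=-\gamma/\alpha$, if there is one.

Give each block a label $r_C\in\{0,\dots,d_C\}$, and say that $C$ is \emph{on} if $r_C>0$. A
labeling is \emph{admissible} if the clauses between blocks obey three rules.
\begin{itemize}
\item[(R1)] Two blocks joined by an exclusion are not both on.
\item[(R2)] An arrow that leaves an on block has a target, and the block it enters has label 1.
\item[(R3)] Arrows that leave on blocks and enter the same block have the same target.
\end{itemize}
Store $r_C$ in the qubits of $C$ as $r_C$ ones followed by zeros. This format and the three
rules are conditions on at most two bits at a time. They form a 2SAT formula $F$ with $O(n^2)$
clauses. For an admissible $r$ we define
\begin{equation}\label{eq:basis}
\Psi_r=\bigotimes_D\phi_D,\qquad
\phi_D=\begin{cases}\text{the target},&\text{if an arrow from an on block enters }D,\\
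e_{r_D},&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:basis}
The states $\Psi_r$ form an orthonormal basis of $S$.
\end{lemma}

\begin{proof}
Each $\phi_D$ lies in $V_D$. For a clause between blocks, either the earlier block is in its
vacuum or the later one is in the target state. So $\Psi_r\in S$.

Let $D$ be the first block at which $r$ and $r'$ differ. No arrow from an on block enters $D$,
because both labels would then be 1. So the two factors on $D$ are orthogonal.

For completeness, we show by induction on $j$ that $S$ is spanned by solutions
$\phi_1\otimes\cdots\otimes\phi_j\otimes\xi$ whose first $j$ factors come from an admissible
labeling of the first $j$ blocks. Take such a nonzero solution, and let $D$ be the next block.

Suppose that a clause $\bra1_a\otimes\ell_b$ joins an earlier on block $C$ to $D$. Since
$\phi_C$ is not a multiple of $\vac$, Lemma~\ref{lem:pin} gives $\bra1_a\phi_C\ne0$, and so
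$\ell_b\xi=0$. Hence all such clauses have one common target, which factors out of $\xi$. We
set $r_D=0$ if it is $\vac$ and $r_D=1$ otherwise. The rules continue to hold.

If there is no such clause, write $\xi=\sum_ie_i\otimes\xi_i$. Clauses from earlier blocks to
$D$ hold whatever the state of $D$. A clause $\bra1_a\otimes\ell_b$ from $D$ to a later block
reads $\sum_{i\geq1}\bra1_ae_i\otimes\ell_b\xi_i=0$. By Lemma~\ref{lem:pin}, the vectors
$\bra1_ae_i$ with $i\geq1$ are linearly independent, so every term vanishes. The remaining
clauses lie inside $D$ or avoid $D$, and they also hold term by term. Each term is thus a
solution, to which we give the label $r_D=i$.
\end{proof}

\emph{The circuit.} Inside a block we use the sequential preparation of matrix product
states~\cite{Schon}, in the following form.

\begin{lemma}\label{lem:seq}
For each level $j\le k$, let at most $K$ vectors on the first $j$ qubits be given as linear
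combinations of the vectors of level $j-1$ tensored with $\ket0$ or $\ket1$. Level 0 is the
scalar 1. Then a circuit of $O(kK^2)$ gates, found in time $O(kK^3)$, coherently converts an
index $r$ into the $r$th Gram--Schmidt vector of level $k$.
\end{lemma}

\begin{proof}
Orthonormalize the levels in turn, at a cost $O(K^3)$ each. Expanding the basis of level $j$ in
that of level $j-1$ gives an isometry from an index to an index and qubit $j$. Apply these
isometries for $j=k,\dots,1$, after which the index has a fixed value. Each isometry is a
product of $O(K^2)$ two-level unitaries. If the index is stored as the position of a single 1
among $K$ ancillas, each of these acts on at most three qubits.
\end{proof}

The map $\ket{r_C}\mapsto e_{r_C}$ thus costs $O(k)$ gates for the GHZ and W types. By
Eq.~\eqref{eq:rec}, it costs $O(k^3)$ gates and time $O(k^4)$ for the symmetric type. In a
restricted problem all $t_j$ vanish, so the vectors of each level are already orthogonal. A
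step then mixes only the disjoint pairs $\ket r\ket0$ and $\ket{r-1}\ket1$, and both costs drop
to $O(k^2)$. This special case is a weighted version of known circuits for Dicke
states~\cite{BE,RN}.

The algorithm has three steps.
\begin{itemize}
\item Bring the problem to standard form. Find the blocks, their types and the targets.
\item Prepare a superposition $\sum_rc_r\ket r$ of admissible labelings. Suitable choices are
given in Sec.~\ref{sec:perf}.
\item Visit the blocks from last to first. If an arrow from an on block enters the current
block $D$, rotate its qubits from $\ket{10\cdots0}$ to the target. Otherwise apply
$\ket{r_D}\mapsto e_{r_D}$.
\end{itemize}

\begin{theorem}\label{thm:enc}
For every satisfiable Q2SAT problem one can find, in time $O(m+n^4)$, a 2SAT formula $F$ on $n$
bits and a circuit $U$ of $O(n^3)$ gates that maps the solutions of $F$ onto an orthonormal
basis of $S$, with all ancillas restored. The projector $P$ can be measured exactly with
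$O(n^3)$ gates. For restricted problems the time is $O(m+n^2)$ and both gate counts are
$O(n^2)$.
\end{theorem}

\begin{proof}
Let $U$ be the third step. When $D$ is visited, the earlier blocks still hold their labels.
With $O(n)$ gates we compute flags that mark the first on block with an arrow into $D$, or the
absence of one. Each of the $O(n)$ controlled target rotations takes $O(|D|)$ gates. The flags
are then uncomputed. This adds $O(n^2)$ gates in total to the cost of the maps
$\ket{r_D}\mapsto e_{r_D}$. We obtain $U\ket r=\Psi_r$, and Lemma~\ref{lem:basis} applies.

Writing down $F$ takes time $O(n^4)$, by comparing all pairs of arrows for (R3). In a
restricted problem every arrow has the target $\ket{1\cdots1}$, so this comparison is not
needed. To measure $P$, apply $U^\dagger$, record in one qubit whether $F$ holds and the
ancillas are zero, and apply $U$.
\end{proof}

\section{Performance Analysis}\label{sec:perf}

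Call a block \emph{active} if it is on in some admissible labeling. By Lemma~\ref{lem:basis},
the other blocks are in their vacuum in every solution. If $C$ is on, (R2) turns on every block
that can be reached from $C$ by arrows. Turning all remaining blocks off preserves the rules.
So $C$ is active exactly when this minimal labeling is admissible.

For an active $C$, let $q_C$ be the product state that the minimal labeling gives to the other
blocks. It is the vacuum on all blocks before $C$. We have
\begin{equation}\label{eq:seed}
V_C\otimes q_C\subseteq S .
\end{equation}
Indeed, $e_r\otimes q_C$ is a basis state for $r\geq1$. The state $\vac\otimes q_C$ is also a
solution, because a clause between $C$ and another block has a factor $\bra1$ on $C$ or on an
earlier block.

\emph{Non-trivial solutions.} Three active qubits are enough to go beyond the classical
algorithms, and they can be found quickly.

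\begin{theorem}\label{thm:lin}
For every Q2SAT problem one can decide in time $O(n+m)$ whether some solution is not a tensor
product of one- and two-qubit states. If so, one obtains in the same time a circuit of $O(n)$
gates that prepares such a solution exactly.

For a Heisenberg problem, within the same bounds one either finds that the two trivial
solutions span $S$, or prepares a solution that is orthogonal to both and entangled across
every cut.
\end{theorem}

\begin{proof}
We use a simple test. If bras $\ell_a,\ell_b$ on two qubits satisfy
\begin{equation}\label{eq:test}
\ell_a\psi\ne0,\qquad\ell_b\psi\ne0,\qquad\ell_a\ell_b\psi=0,
\end{equation}
then $\psi$ does not factorize across any cut that separates $a$ from $b$.

Scan the blocks from last to first, and stop once the active blocks found contain at least
three qubits. A block with an arrow into an inactive block is inactive. Otherwise its minimal
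labeling involves the block itself and at most two further qubits. It is then checked in time
proportional to the number of clauses that touch the block. So the scan takes time $O(n+m)$. If
it ends with at most two active qubits, every solution is a tensor product of one- and
two-qubit states.

Otherwise let $C$ be the block at which the scan stops, and let $Z$ be the union of the active
blocks found previously. Suppose first that $Z$ is empty. For the symmetric and W types take
$\psi=e_1$ and $\ell_a=\ell_b=\bra1$. For the GHZ type take $\psi=\vac+\zz$, $\ell_a=\bra1$ and
$\ell_b=\bra0-z_b\bra1$. By Lemma~\ref{lem:pin}, Eq.~\eqref{eq:test} holds for all $a\ne b$ in
$C$.

If $Z$ is not empty, then for $b\in Z$ let $\ell_b$ be a nonzero bra that annihilates the
factor of $q_C$ on $b$. The solutions supported on $Z$ include $\vac$. By
Eq.~\eqref{eq:seed}, they also include a vector not annihilated by $\bra1_b$. So $\ell_b$ does
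not vanish on all of them. Since $|Z|\le2$, we find in constant time such a solution $\tau$
with $\ell_b\tau\ne0$ for all $b\in Z$. Then $\psi=e_1\otimes q_C+\vac\otimes\tau$ satisfies
Eq.~\eqref{eq:test} for all $a\in C$ and $b\in Z$, with $\ell_a=\bra1$.

In each case no factorization of $\psi$ splits $C\cup Z$. Lemma~\ref{lem:seq} prepares $\psi$
with $K=O(1)$.

In a Heisenberg problem the blocks are the connected components of the graph. Call a component
\emph{balanced} if the ratios $z_b/z_a=-\beta/\alpha$ are consistent around every cycle. By
Lemma~\ref{lem:block}, it then has the symmetric type. Otherwise it has the GHZ type, with
$e_1=\ket{1\cdots1}$. So the trivial solutions span $S$ if the graph is connected and
unbalanced, or if $n=1$. In all other cases take the sum, over the components, of $e_1$ on that
component and $\vac$ elsewhere. It is orthogonal to both trivial solutions. With both bras
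equal to $\bra1$, it satisfies Eq.~\eqref{eq:test} for all pairs in different components, or
for all pairs if there is only one component. It is therefore entangled across every cut.
Listing the qubits component by component, we can again take $K=O(1)$.
\end{proof}

For $\alpha=\beta$, the case simulated in Ref.~\cite{HZW}, balanced means bipartite. A random
graph with fixed edge probability is connected and contains a triangle with probability tending
to 1. Its solutions are then only the superpositions of the two trivial ones. The other
solutions seen in that work are thus a feature of small sparse graphs. They do not persist as
$n\to\infty$ at fixed edge probability.

\emph{The adiabatic output.} The state~\eqref{eq:hol} can itself be prepared quickly, even when
the gap is as small as in Eq.~\eqref{eq:gap}.

\begin{theorem}\label{thm:hol}
For a Heisenberg problem, the state~\eqref{eq:hol} can be prepared with error $\epsilon$ in
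total time $O(m+n^2+n\log(1/\epsilon))$. For any Q2SAT problem, $e^{-2\pi iPJP}$ can be applied
with error $\epsilon$ using $O(n^4+n^3\log(1/\epsilon))$ gates.
\end{theorem}

\begin{proof}
In a Heisenberg problem the state factorizes over the components, and an unbalanced component
stays in its vacuum. In a balanced component of $k$ qubits, $e_r$ has Hamming weight $r$, so
$PJP$ is tridiagonal. Its entries follow from $G^{(j)}_r=\|v^{(j)}_r\|^2$ and
$M^{(j)}_r=\langle v^{(j)}_{r+1}|\sum_{a\le j}(\ket1\bra0)_a|v^{(j)}_r\rangle$. By
Eq.~\eqref{eq:rec},
\begin{equation}
G^{(j)}_r=|s_j|^2G^{(j-1)}_r+G^{(j-1)}_{r-1},\qquad
M^{(j)}_r=|s_j|^2M^{(j-1)}_r+M^{(j-1)}_{r-1}+s_jG^{(j-1)}_r ,
\end{equation}
so they are found in time $O(k^2)$. The matrix has norm at most $k/2$. Hence
$O(k+\log(n/\epsilon))$ Taylor terms, each costing $O(k)$, give the final coefficient vector
with error $O(\epsilon/n)$. We load it into the label with $O(k)$ gates and apply $U$. Summing
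over the components proves the first claim.

In general, $2J/n$ is an average of $n$ one-qubit unitaries. With Theorem~\ref{thm:enc}, this
gives a block encoding of $2PJP/n$ with $O(n^3)$ gates. Qubitization~\cite{LC} simulates a
block-encoded Hamiltonian for a time $t$ with $O(t+\log(1/\epsilon))$ uses of the encoding and
of a reflection on its ancillas. Take $t=\pi n$.
\end{proof}

\emph{The amount of entanglement.} For a cut of the qubits into $A$ and $B$, let $E_A(\psi)$ be
the squared distance from $\psi$ to the set of vectors that factorize across the cut. For a
unit vector this is the geometric measure of entanglement~\cite{WG}, which equals
$1-\lambda_{\max}(\rho_A)$. It does not increase when a projector is applied on either side.
Let $E_A^*$ be its maximum over all unit solutions.

\begin{theorem}\label{thm:ent}
There is an absolute constant $c_0>0$ with the following property. For every satisfiable Q2SAT
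problem one can find, in time $O(m+n^4)$, a circuit of $O(n^3)$ gates that exactly prepares a
solution $\psi$ with
\begin{equation}\label{eq:ent}
E_A(\psi)\geq\frac{c_0}{n}\,E_A^*\qquad\text{for every cut.}
\end{equation}
\end{theorem}

In particular, $\psi$ is genuinely $n$-partite entangled whenever some solution is.

Below, $\gtrsim$ hides only positive absolute constants. The pairs set aside multiply $1-E_A$
by the same factor in all solutions, which preserves Eq.~\eqref{eq:ent} for $c_0\le1$. We
therefore ignore them, together with the inactive blocks. Let $N_X$ project onto the strings
that have a 1 in the set $X$. Put
\begin{equation}
\nu_C(A)=\max_{v\in V_C,\ \|v\|=1}\|N_{A\cap C}v\|^2 .
\end{equation}
For a union of blocks, we add these numbers. For a unit solution $\phi$, the vector
$(1-N_A)\phi$ factorizes, and $N_A\le\sum_CN_{A\cap C}$. Hence
\begin{equation}\label{eq:upper}
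E_A^*\le\min\Big\{1,\ \sum_C\nu_C(A),\ \sum_C\nu_C(B)\Big\}.
\end{equation}

We need an algorithmic form of Ball's complex plank theorem~\cite{Ball}. It is obtained by
turning the proof of Ortega-Moreno~\cite{OM} into a local search.

\begin{lemma}\label{lem:plank}
Let $u_j$ be unit vectors with known inner products, and let $M_j$ be positive integers with
sum $M$. In time $O(M^4)$ one can find a unit vector $g$ in their span with
$|\braket{u_j|g}|^2\geq0.9M_j/M$ for all $j$.
\end{lemma}

\begin{proof}
For unit $g$ let $\Gamma(g)=\prod_j|\braket{u_j|g}|^{2M_j}\le1$. Start from the normalization
of $\sum_j\pm3^{-j}u_j$. Choose the signs in turn, so that the $j$th partial sum has overlap at
least $3^{-j}$ with $u_j$. The later terms have total norm at most $3^{-j}/2$, and the whole
sum has norm at most $1/2$. So initially $\Gamma\geq3^{-2M^2}$.

Suppose that $|\braket{u_j|g}|^2=\theta w$, where $w=M_j/M$ and $\theta<0.9$. Replace the
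component of $g$ along $u_j$ by $\omega\sqrt w\,u_j$. The product
$\prod_{i\ne j}\braket{u_i|g}^{M_i}$ becomes a polynomial in $\omega$ of degree at most $M$,
which takes its old value at a point of the unit disk. By the maximum modulus principle, its
modulus is at least as large at some $|\omega|=1$. After normalization, $\Gamma$ has then grown
by a factor of at least
\[
\theta^{-M_j}(1+w-\theta w)^{-M}\geq e^{M_j(\theta-1-\ln\theta)}\geq e^{0.005}.
\]
By Bernstein's inequality, the best of $O(M)$ equally spaced points on the circle still gives
a factor $e^{0.004}$. There are thus $O(M^2)$ updates, each of cost $O(M^2)$.
\end{proof}

\begin{lemma}\label{lem:good}
For an active block $C$ of $k$ qubits one can find, in time $O(k^4)$, a unit vector
$g_C\in V_C$ such that for every cut
\begin{equation}\label{eq:good}
\|N_Cg_C\|^2\gtrsim1,\qquad
\|N_{A\cap C}\,g_C\|^2\gtrsim\frac{\nu_C(A)}{d_C},\qquad
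E_A(g_C)\gtrsim\frac{\min\{\nu_C(A),\nu_C(B)\}}{d_C}.
\end{equation}
If $d_C\geq2$, then $g_C$ is also at distance at least $1/16$ from every product state.
\end{lemma}

\begin{proof}
Let $\phi\perp\vac$ be a unit vector with nonnegative amplitudes. Write
$\phi=\phi_A\otimes\vac+\vac\otimes\phi_B+\phi_{AB}$, according to which sides contain a 1.
View $(\phi-\vac)/\sqrt2$ as a matrix across the cut, with squared singular values $\lambda_i$.
The squared moduli of its $2\times2$ minors add up to $\sum_{i<j}\lambda_i\lambda_j\le E_A$.
The minors through the vacuum row and column are the entries of
$-(\phi_{AB}+\phi_A\otimes\phi_B)/2$. By nonnegativity,
\begin{equation}\label{eq:minor}
E_A\Big(\frac{\phi-\vac}{\sqrt2}\Big)
\geq\frac{\|\phi_{AB}\|^2+\|\phi_A\|^2\|\phi_B\|^2}{4}
=\frac{\|N_A\phi\|^2\|N_B\phi\|^2}{4}
\geq\frac{\min\{\|N_A\phi\|^2,\|N_B\phi\|^2\}}{8}.
\end{equation}
If $d_C=1$, the amplitudes of $e_1$ can be made nonnegative by changing its overall phase and
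the phases of the states $\ket1_a$. In this convention take $g_C=(e_1-\vac)/\sqrt2$. Since
$\nu_C(A)=\|N_{A\cap C}e_1\|^2$, Eq.~\eqref{eq:good} follows.

If $d_C\geq2$, the block is symmetric and $d_C=k$. Number its qubits $1,\dots,k$. For
$a\geq2$, the singlet bra composed with $L_a^{-1}\otimes L_1^{-1}$ annihilates $V_C$. Write its
normalized Schmidt decomposition as
\[
\bra{\Phi_a}=\sigma_a\bra{x_a}_a\bra{y_a}_1+\sigma_a'\bra{x'_a}_a\bra{y'_a}_1,
\qquad\sigma_a\geq\sigma_a'>0 .
\]
The space $V_C$ contains a product state with any prescribed factor on one qubit. Let $u_a$ be
the unit product state with $x_a$ on qubit $a$, and $u'$ the one with $x_2'$ on qubit 2. The
bra $\bra{\Phi_2}$ forces $u_2$ and $u'$ to have orthogonal factors on qubit 1 as well. Apply
Lemma~\ref{lem:plank} with weight $k$ on $u_2$, weight $k-1$ on $u'$, and weight 1 on the other
$u_a$. We obtain $g=g_C$ with
\[
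|\braket{u_2|g}|^2\geq0.3,\qquad|\braket{u'|g}|^2\geq0.3,\qquad|\braket{u_a|g}|^2\geq0.3/k .
\]
If $\|h\|\le1$ and $h$ factorizes between qubit 1 and the rest, the Cauchy--Schwarz inequality
gives $|\braket{u_2|h}|+|\braket{u'|h}|\le1$. So
$\|g-h\|\geq(2\sqrt{0.3}-1)/\sqrt2>1/16$. This proves the last claim and the first bound in
Eq.~\eqref{eq:good}. It also shows that $\|\bra y_1g\|\geq1/16$ for every unit $y$.

Now consider a cut with $1\in B$ and some $a\in A\cap C$. Let $\xi\otimes\zeta$ be the
factorized vector nearest to $g$, with $\|\xi\|=1$ and $\|\zeta\|\le1$, and let $\epsilon$ be
its distance from $g$. If $\epsilon\le1/32$, the reduced operator of $\zeta$ on qubit 1 is at
least $32^{-2}$ times the identity. Since $\bra{\Phi_a}$ annihilates $g$,
\[
\epsilon\geq\|\bra{\Phi_a}(\xi\otimes\zeta)\|\geq\frac{\sigma_a}{32}\|\bra{x_a}_a\xi\|
\geq\frac{1}{32\sqrt2}\big(\sqrt{0.3/k}-\epsilon\big).
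\]
So $E_A(g)\gtrsim1/k$ for every cut that splits $C$, which gives the third bound. The second
follows from $\|N_{A\cap C}g\|^2\geq E_A(g)$ if the cut splits $C$, and from the first bound if
$C\subseteq A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
If no block is active, take $\vac$. If only $C$ is active, take $g_C$. Otherwise let $D$ be the
last active block. We first construct a unit solution $\psi_0$, supported on a set $Z$ made of
the last one or two active blocks, such that
\begin{itemize}
\item[(i)] $\psi_0$ is at distance $\gtrsim1$ from all product states;
\item[(ii)] $E_A(\psi_0)\gtrsim\min\{1,\nu_Z(A),\nu_Z(B)\}/n$ for every cut.
\end{itemize}
If $d_D\geq2$, Lemma~\ref{lem:good} gives this with $Z=D$ and $\psi_0=g_D$.

If $d_D=1$, let $C$ be the preceding active block and let $Z=C\cup D$. Let $q$ be the factor of
$q_C$ on $D$, and let $q,q^\perp$ be an orthonormal basis of $V_D$. By Eq.~\eqref{eq:seed},
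\[
\psi_0=(g_C\otimes q+\vac\otimes q^\perp)/\sqrt2
\]
is a solution. The Gram matrix of $g_C$ and $\vac$ has trace 2 and determinant
$\kappa=\|N_Cg_C\|^2\gtrsim1$. So $E_C(\psi_0)\geq\kappa/4$, which proves (i).

For (ii), name the sides so that $\nu_C(A)\le\nu_C(B)$. Projecting $D$ onto the product state
$q$ gives $E_A(\psi_0)\geq E_A(g_C)/2\gtrsim\nu_C(A)/n$. This suffices if
$\nu_C(A)\geq\kappa/2$. Otherwise, project $A\cap C$ onto its vacuum. The Gram determinant
stays above $\kappa/2$, so the reduced operator on $D$ is at least $\kappa/8$ times the
projector onto $V_D$. Hence, for some unit $\xi$ on $A\cap D$ and $Q=1-\ket\xi\bra\xi$,
\[
E_A(\psi_0)\geq\frac\kappa8\big(\|Q\vac\|^2+\|Qe_1\|^2\big)
\geq\frac\kappa{16}\|N_{A\cap D}e_1\|^2=\frac\kappa{16}\nu_D(A).
\]
Here $e_1$ belongs to $D$, and we used $\|Q-N_{A\cap D}\|=\|Q\vac\|$. The two bounds together
prove (ii).

Let $R$ be the union of the other active blocks, all of which precede $Z$. For a small absolute
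constant $\eta$, fixed below, set
\begin{equation}\label{eq:final}
\psi=\vac_R\otimes\psi_0+\eta\sum_{C\subseteq R}\sqrt{d_C/n}\;(N_Cg_C)\otimes q_C .
\end{equation}
This is a solution by Eq.~\eqref{eq:seed}. In every string of the term $C$, the first block
that contains a 1 is $C$. The terms are therefore orthogonal, already on $R$, and they remain
so after a diagonal projector on $R$ is applied. Since $\sum_Cd_C\le n$, the part added to
$\vac_R\otimes\psi_0$ has norm at most $\eta$. Normalizing $\psi$ thus costs only a constant
factor.

Fix a cut and put $\epsilon^2=E_A(\psi)$. We may assume $\epsilon<\eta$. Projecting $R$ onto
its vacuum gives $E_A(\psi_0)\le\epsilon^2$. So $\psi_0$ is within $2\eta$ of
$\xi_0\otimes\zeta_0$, for unit vectors $\xi_0$ on $A\cap Z$ and $\zeta_0$ on $B\cap Z$. By
(i), for small $\eta$ one of these has overlap at most $1-c$ with every unit product state,
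where $c>0$ is absolute and independent of $\eta$. Name the sides so that it is $\zeta_0$. Then
$\nu_Z(B)\geq\|N_{B\cap Z}\psi_0\|^2\gtrsim1$ for small $\eta$, and (ii) gives
\begin{equation}\label{eq:Zpart}
\epsilon^2\gtrsim\min\{1,\nu_Z(A)\}/n .
\end{equation}

Let $\zeta$ be the leading Schmidt vector of $\psi$ on $B$. The factorized vector nearest to
$\psi$ is within $4\eta$ of $\vac_R\otimes\xi_0\otimes\zeta_0$. Up to a phase, $\zeta$ is
therefore within $O(\eta)$ of $\vac_{B\cap R}\otimes\zeta_0$. Put $Y=N_{A\cap R}\psi$. Since
$N_{A\cap R}$ acts on $A$,
\[
\|(1-\ket\zeta\bra\zeta)Y\|\le\epsilon .
\]
On the other hand, $Y$ is a sum of mutually orthogonal vectors on $R$, each tensored with a
product state on $Z$. So $\|\bra{\zeta_0}Y\|\le(1-c)\|Y\|$, and
\[
\|\bra\zeta Y\|\le(1-c+O(\eta))\|Y\|\le(1-c/2)\|Y\|
\]
once $\eta$ is small enough. We now fix $\eta$. It follows that $\epsilon\geq c\|Y\|/2$. By
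Lemma~\ref{lem:good},
\begin{equation}\label{eq:Rpart}
\epsilon^2\gtrsim\|Y\|^2\geq\eta^2\sum_{C\subseteq R}\frac{d_C}{n}\|N_{A\cap C}g_C\|^2
\gtrsim\frac{\nu_R(A)}{n}.
\end{equation}
Equations~\eqref{eq:upper}, \eqref{eq:Zpart} and \eqref{eq:Rpart} prove Eq.~\eqref{eq:ent}.

Finally, $\psi$ is a combination of $\vac$ and at most $n$ basis states $e_r\otimes q_C$. Its
coefficients are found in time $O(m+n^4)$. The corresponding superposition of labelings takes
$O(n^2)$ gates: create a superposition of indices, write the labeling of each index, and erase
the index by testing for that labeling. Theorem~\ref{thm:enc} then prepares $\psi$.
\end{proof}

The factor $n$ cannot be improved. Put an exclusion on every pair of qubits, so that $S$ is
spanned by $\vac$ and the states $\ket{1_a}$. Then $E^*_{\{a\}}=1/2$ for every $a$. But every
unit solution has a qubit $a$ with $E_{\{a\}}(\psi)\le\|N_{\{a\}}\psi\|^2\le1/n$.

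Little can be gained by asking only for a large value of $E_{\min}(\psi)$, the minimum of
$E_A(\psi)$ over all proper cuts. Put an exclusion on each edge of a graph with chromatic
number $\chi$. Applying Eq.~\eqref{eq:minor} to the uniform superposition of the color classes
gives a solution with $E_{\min}\geq1/(8\chi)$. Conversely, measuring a solution gives an
independent set that contains each vertex with probability at least $E_{\min}$. So
$O(E_{\min}^{-1}\log n)$ samples cover the graph with high probability and yield a coloring.
Approximating $\chi$ within $n^{1-\epsilon}$ is NP-hard for every fixed
$\epsilon>0$~\cite{Zuckerman}. Hence, unless $\mathrm{NP}\subseteq\mathrm{BQP}$, no
polynomial-time quantum algorithm always prepares a solution whose $E_{\min}$ is within a
factor $n^{1-\epsilon}$ of the optimum.

\section{Conclusion}

The solution space of every Q2SAT problem is the image of that of a classical 2SAT formula
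under an explicit circuit of polynomial size. One can therefore project onto it and move inside
it however small the energy gap is. A non-trivial solution takes time linear in the size of the
input. In polynomial time one obtains a solution that is within the optimal factor $O(n)$ of
the largest entanglement across every cut. We do not know whether the bounds of $O(n^3)$ gates
and $O(m+n^4)$ classical time for general clauses are optimal.

\end{document}
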